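\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\g}{\mathbf g}
\newcommand{\tB}{\widetilde B}
\newcommand{\hy}{\hat y}
\newcommand{\thet}{\vartheta}
\renewcommand{\P}{\mathcal P}
\newcommand{\IP}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\lead}{\operatorname{in}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Quot}{\operatorname{Quot}}
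\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}

\title{Dominance regions detect the $\g$-vector fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of the $\g$-vector fan is known to be the only point of its dominance region.
We prove the converse for rational points, for every skew-symmetrizable exchange matrix with a green-to-red sequence, of any size and any mutation type.
As an application, we show that Qin's conjecture on dominance regions of rigid objects is equivalent to the conjecture that all rigid objects are reachable by mutation.
The main tool is a description of dominance as a convex order on valuations, which lets us move inside the set of minimal valuations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Each seed in the cluster pattern of an $m\times n$ extended exchange matrix $\tB$ defines a partial order on $\reals^m$.
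The dominance region $\P_\lambda$ of a point $\lambda$ consists of the points that lie below $\lambda$ in all of these orders at once.
The orders are due to Qin~\cite{Qin} and the regions to Rupel and Stella~\cite{RuSt}.
Suppose that $\tB$ has linearly independent columns and admits a green-to-red sequence.
Then by \cite[Theorem~1.2.1]{Qin}, the integral dominance region of $\lambda$ lists the corrections that can be made to a basis element of degree $\lambda$ without leaving the class of pointed bases.
This class contains the theta basis, the generic basis, and the common triangular basis, which Fei and Liu recently constructed in this generality~\cite{FeiLiu}.
Thus dominance regions measure, one degree at a time, how far a cluster algebra is from having a unique good basis.

The regions were computed for $2\times2$ matrices in~\cite{RuSt}, and in finite and affine type by Reading, Rupel, and Stella~\cite{RRS}.
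For a general matrix there is no classification of seeds to work with.
What is known in general is that $\P_\lambda=\set\lambda$ when $\lambda$ is in the $\g$-vector fan (\cite[Lemma~3.4.12]{Qin} and \cite[Section~2.5]{RRS}).

In this paper, we prove the converse.
Under the two assumptions above and no others, \emph{a rational point $\lambda$ has $\P_\lambda=\set\lambda$ if and only if it is in the $\g$-vector fan} (Theorem~\ref{main}).
The $\g$-vector fan is defined by the existence of a mutation sequence, on whose length one has no control.
The theorem replaces that condition by the triviality of a convex set.
The main step holds for all real $\lambda$: any finitely many of the sets whose intersection defines $\P_\lambda$ have a common point in the $\g$-vector fan (Theorem~\ref{meets}).
In particular, every dominance region meets the closure of the $\g$-vector fan.

Our application concerns two conjectures about a quiver with potential that has a green-to-red sequence.
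Qin conjectured that the integral dominance region of the $\g$-vector of a rigid object is trivial, and observed that this would imply the open orbit conjecture of Geiss, Leclerc, and Schr\"oer~\cite{Qin}.
The reachability conjecture says that every rigid object comes from a cluster monomial.
It is known for acyclic quivers~\cite{BMRRT} and for surfaces~\cite{Yurikusa}; see~\cite{Sakamoto} for a monoidal version in the acyclic case.
Reachability implies Qin's conjecture and looks much stronger.
We prove that \emph{the two conjectures are equivalent} (Corollary~\ref{equiv}).
More precisely, a smallest counterexample to reachability must have an invertible exchange matrix and a rigid object that dominates a frozen monomial (Theorem~\ref{rigid}).
It follows that both conjectures hold, for any number of vertices, when the exchange matrix has rank at most~$2$ in the sense of linear algebra.

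The proofs treat tropical points as valuations, as in \cite{Cao,GHKK}.
Dominance then says that one valuation is at most another on every cluster variable, and these inequalities are convex.
Given finitely many of them, we join a minimal valuation to the $\g$-vector fan by a path of minimal valuations, and we show that the path cannot leave the fan.
The path comes from an argument that is classical for Pareto optima~\cite{Naccache}.
It plays a role like that of Hatcher's flow on the arc complex of a surface~\cite{Hatcher}.
Rational points on the boundary of the fan are handled separately, with theta functions.

We do not decide the two conjectures in general.
We also make no claim about irrational points on the boundary of the fan.
For rational $\lambda$ outside the closure of the fan, the second point that we find in $\P_\lambda$ is not shown to be rational, except in the setting of Theorem~\ref{rigid}.

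\section{Dominance regions}
In this section, we recall dominance regions and restate them in terms of valuations.
We use the conventions of \cite{ca4,RRS}.

\subsection{Definitions and background}
Let $B=[b_{ij}]$ be an $n\times n$ exchange matrix, with positive integers $d_i$ such that $d_ib_{ij}=-d_jb_{ji}$.
Let $\tB$ be an $m\times n$ extension of $B$ \emph{with linearly independent columns}.
Seeds are indexed by the vertices $t$ of the $n$-regular tree, with $\tB$ at~$t_0$.
The seed $t$ has matrix $\tB_t$, cluster variables $x_{1;t},\ldots,x_{n;t}$, and frozen variables $x_{n+1},\ldots,x_m$.
We write $\hy_{k;t}$ for the Laurent monomial whose exponent is column $k$ of~$\tB_t$, and we omit $t$ when it is clear.
The upper cluster algebra, with frozen variables inverted, is~$\U$.

The \newword{mutation map} in direction $k$ sends $\lambda\in\reals^m$ to the vector $\lambda'$ with
\begin{equation}\label{eta}
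\lambda'_k=-\lambda_k,\qquad\lambda'_i=\lambda_i+[-b_{ik}]_+\lambda_k+b_{ik}[\lambda_k]_+\quad(i\ne k),
\end{equation}
where $[a]_+=\max(a,0)$.
Write $\lambda_t$ for the image of $\lambda$ under the mutation maps along the path from $t_0$ to $t$.
Set
\[\P_{\lambda,t}=\set{\nu\in\reals^m:\nu_t\in\lambda_t+\tB_t\reals_{\ge0}^n}.\]
The \newword{dominance region} is $\P_\lambda=\bigcap_t\P_{\lambda,t}$.
For $\lambda\in\integers^m$, the \newword{integral dominance region} $\IP_\lambda$ is defined in the same way with $\integers^n_{\ge0}$ in place of $\reals^n_{\ge0}$.

The \newword{$\g$-vector cone} of $t$ is the set of $\lambda$ such that the first $n$ entries of $\lambda_t$ are nonnegative.
Let $\G\subseteq\reals^m$ be the union of these cones.
We say that the points of $\G$ are \newword{in the $\g$-vector fan}.
Its integer points are the $\g$-vectors of cluster monomials.

\emph{We assume throughout that $B$ has a green-to-red sequence.}
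This means that $\reals^n_{\le0}\times\reals^{m-n}$ is a $\g$-vector cone.
The property passes to all mutations of $B$, to $-B$, and to principal submatrices.
(See \cite{Muller}, whose arguments rest on \cite{GHKK} and apply to skew-symmetrizable matrices.)

We need two standard facts.
The first is the separation formula~\cite{ca4}, together with sign-coherence~\cite{GHKK} and tropical duality~\cite{NZ}.
We apply these to $-\tB$, which has the same cluster variables as $\tB$.
For any seeds $u$ and $t$ and for $i,k\le n$,
\begin{equation}\label{sep}
x_{i;t}=x_u^{g_i}F_i(\hy_u^{-1}),\qquad
\hy_{k;t}^{-1}=\hy_u^{-c_k}\prod_{i\le n}F_i(\hy_u^{-1})^{-b_{ik;t}}.
\end{equation}
Here $g_i\in\integers^m$, each $F_i$ is a polynomial with constant term $1$, and each $c_k\in\integers^n$ is a primitive vector whose nonzero entries all have the same sign.
Furthermore,
\begin{equation}\label{duality}
\sum_{l\le n}d_l\,g_{li}\,c_{lk}=d_k\delta_{ik}.
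\end{equation}
The second fact is immediate from the exchange relation; see \cite[Section~4]{ca3}.

\begin{lemma}\label{divisible}
Suppose $f$ is a Laurent polynomial in a seed and in its mutation at~$j$.
Write $f=\sum_af_ax_j^a$ with $f_a$ independent of $x_j$.
Then $(1+\hy_j)^{-a}$ divides $f_a$ for every $a<0$.
\end{lemma}

In particular, if $f$ involves a negative power of $x_j$, then two exponents of $f$ differ by a nonzero multiple of the exponent of $\hy_j$.

\subsection{Dominance regions and valuations}
Given a seed $t$ and $a\in\reals^m$, define
\[v\Bigl(\sum_\gamma c_\gamma x_t^\gamma\Bigr)=\max\set{a\cdot\gamma:c_\gamma\ne0},\]
and extend $v$ to rational functions by $v(f/f')=v(f)-v(f')$.
We call $v$ a \newword{valuation}.
The set $V$ of valuations does not depend on $t$.
Indeed, write the exchange relation at $k$ as $x_kx'_k=R$.
If the $f_a$ are Laurent polynomials in the variables other than $x_k$, then $\sum f_a(x'_k)^a=\sum f_aR^ax_k^{-a}$ has valuation $\max_a\bigl(v(f_a)+av(x'_k)\bigr)$.

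Each seed thus gives a \newword{chart} $V\to\reals^m$, sending $v$ to $(v(x_{i;t}))_i$.
The charts differ by piecewise-linear homeomorphisms.
For $0\ne f\in\U$, the function $v\mapsto v(f)$ is a maximum of finitely many linear functions in every chart, so it is \emph{convex in every chart}.

Define $\ell_t(v)\in\reals^n$ by $\ell_{k;t}(v)=v(\hy_{k;t})/d_k$.
The map $\ell_t$ is linear in the chart $t$, and it is surjective because the columns of $\tB_t$ are independent.
The mutation rule $\hy'_i=\hy_i\hy_k^{[b_{ki}]_+}(1+\hy_k)^{-b_{ki}}$ shows that $\ell_t(v)$ mutates according to~\eqref{eta}.
Set
\[V_+=\set{v:\ell_t(v)\ge0\text{ for some }t},\qquad V_0=\set{v:\ell_{t_0}(v)=0}.\]
Thus $V_+$ is the preimage of the $\g$-vector fan, and $V_0\subseteq V_+$ is the kernel of every~$\ell_t$.

The following dictionary is a form of the relation between degrees and valuations that underlies Cao's tropical invariant~\cite{Cao}.

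\begin{proposition}\label{dictionary}
Let $\lambda\in\reals^m$ and choose $v\in V$ with $\ell_{t_0}(v)=(\lambda_1,\ldots,\lambda_n)$.
For $\alpha\in\reals^n$, let $\nu=\lambda+\tB\alpha$.
Let $w\in V$ agree with $v$ on the frozen variables and have $w(x_{i;t_0})=v(x_{i;t_0})-d_i\alpha_i$ for $i\le n$.
Then for every seed $t$, the vector $\ell_t(w)$ consists of the first $n$ entries of $\nu_t$, and
\[\nu_t=\lambda_t+\tB_t\alpha_t,\qquad\text{where}\quad d_i\alpha_{i;t}=v(x_{i;t})-w(x_{i;t}).\]
Thus $\P_{\lambda,t}$ is the set of those $\nu$ for which $w(x_{i;t})\le v(x_{i;t})$ for all $i\le n$.
\end{proposition}
\begin{proof}
At $t_0$ we have $w(\hy_k)=d_k\lambda_k-\sum_{i\le n}b_{ik}d_i\alpha_i=d_k\nu_k$.
This gives the assertion about $\ell_t(w)$.

Suppose the displayed formula holds at some seed, drop that seed from the notation, and mutate at $k$.
By \eqref{eta} and the rule for matrix mutation, $\nu'=\lambda'+\tB'\alpha'$, where $\alpha'_i=\alpha_i$ for $i\ne k$ and
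\begin{equation}\label{alpha}
\alpha'_k=-\alpha_k+\sum_{i\le n}[b_{ki}]_+\alpha_i+[\lambda_k]_+-[\nu_k]_+.
\end{equation}
The exchange relation gives $v(x'_k)=-v(x_k)+\sum_{i\le m}[-b_{ik}]_+v(x_i)+d_k[\lambda_k]_+$, and similarly for $w$ and $\nu$.
Subtracting and using $d_i[-b_{ik}]_+=d_k[b_{ki}]_+$, we obtain $v(x'_k)-w(x'_k)=d_k\alpha'_k$.
The last assertion follows because $\alpha\mapsto\alpha_t$ is a bijection of $\reals^n$.
\end{proof}

In particular, each $\P_{\lambda,t}$ is a convex polyhedron, and $\P_\lambda$ is closed and convex.
By~\eqref{alpha}, the set of $\alpha$ such that $\lambda+\tB\alpha\in\P_\lambda$ depends only on $B$ and on $\lambda_1,\ldots,\lambda_n$.
If such an $\alpha$ is an integer vector and $\lambda\in\integers^m$, then $\lambda+\tB\alpha\in\IP_\lambda$.

Let $\Sigma$ be a finite set of nonzero elements of $\U$.
Write $w\preceq_\Sigma v$ if $w$ and $v$ agree on the frozen variables and $w(f)\le v(f)$ for all $f\in\Sigma$.
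Call $v$ \newword{$\Sigma$-minimal} if $w\preceq_\Sigma v$ implies $w=v$.
A $\Sigma$-minimal valuation stays minimal when $\Sigma$ is enlarged.

\begin{lemma}\label{two seeds}
For each seed $t$, there is a finite set $\Sigma_t$ of cluster variables, containing the cluster at $t$, with the following properties.
\begin{enumerate}[label=\bf\arabic*., ref=\arabic*]
\item Every $v$ with $\ell_t(v)\ge0$ is $\Sigma_t$-minimal.
\item A subset of $V$ is bounded if its values on the frozen variables are bounded and its values on $\Sigma_t$ are bounded above.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $-B_t$ has a green-to-red sequence, \eqref{sep} provides cluster variables $x_i^-=x_{i;t}^{-1}\,p_i\,F_i(\hy_t^{-1})$ for $i\le n$, where $p_i$ is a Laurent monomial in the frozen variables.
Every $w\in V$ has $w(x_i^-)\ge w(p_i)-w(x_{i;t})$, with equality if $\ell_t(w)\ge0$.
Take $\Sigma_t=\set{x_{i;t},x_i^-:i\le n}$.
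\end{proof}

By Proposition~\ref{dictionary}, this recovers the known fact that $\P_\lambda=\set\lambda$ for $\lambda\in\G$.
It also shows that every $\P_\lambda$ is compact.

\subsection{Leading forms at points of the $\g$-vector fan}
Fix $p\in V_+$ and a seed $s$ with $\ell_s(p)\ge0$.
Let $J=\set{j\le n:\ell_{j;s}(p)=0}$.
A \newword{$J$-seed} is a seed obtained from $s$ by mutations at indices in $J$.
By~\eqref{eta}, $\ell_u(p)=\ell_s(p)$ for every $J$-seed $u$.
The $J$-seeds form a cluster pattern in which all the $x_{i;s}$ with $i\notin J$ are frozen.
We call this pattern the \newword{link} of $p$.
It satisfies our standing assumptions, and its space of valuations is again $V$.
It has fewer than $n$ mutable indices unless $p\in V_0$.

For $0\ne f\in\U$, the \newword{leading form} $\lead_pf$ is the sum of those terms, in the expansion of $f$ at a $J$-seed, on which $p$ takes the value $p(f)$.
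The exchange relations of the link are homogeneous with respect to $p$.
Therefore $\lead_pf$ does not depend on the $J$-seed, and it is a Laurent polynomial in every $J$-seed.
Leading forms are multiplicative, and $v(f)=v(\lead_pf)$ for all $v$ near $p$.

Call $f$ \newword{admissible} if, for all $p$ and $s$ as above with $p\notin V_0$, the form $\lead_pf$ is a cluster monomial of the link times a Laurent monomial in the frozen variables of the link.
The next lemma is a version of the projection of clusters studied by Muller~\cite{Muller} and by Cao and Li~\cite{CaoLi}, and of Qin's freezing operators~\cite{QinFreeze}.
We include a proof.

\begin{lemma}\label{project}
For each seed $t$, there is a $J$-seed $u$ such that every $\lead_px_{i;t}$ is a Laurent monomial in the seed $u$, with nonnegative exponents at the indices in $J$.
Consequently, every cluster variable is admissible, and near $p$ the charts $t$ and $u$ differ by a linear map.
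\end{lemma}
\begin{proof}
The exponents are automatically nonnegative, by Lemma~\ref{divisible}.
We argue by induction on the distance from $s$ to $t$, starting with $t=u=s$.
Suppose $u$ works for $t$, and let $x'_k$ be the variable obtained by mutating $t$ at $k$.
Use the notation of~\eqref{sep} and write $c=c_k$.
By hypothesis, $\lead_px_{i;t}=x_u^{g_i}$ for all $i$, so the leading form of $\hy_{k;t}^{-1}$ is $\hy_u^{-c}$.

If $p(\hy_{k;t})\ne0$, then the two terms of the exchange relation have different values under $p$.
Thus $\lead_px'_k$ is a monomial, and $u$ works again.

Suppose $p(\hy_{k;t})=0$.
Since $c$ is sign-coherent, it is supported on $J$.
The exchange relation gives
\[\lead_px'_k=x_u^\gamma(1+\hy_u^{-c}),\qquad\gamma=-g_k+\sum_{i\ne k}[b_{ik;t}]_+g_i,\]
where $g_i$ is the standard basis vector $e_i$ for $i>n$.
By~\eqref{duality}, $\sum_{l\in J}d_lg_{lk}c_l=d_k$.
The entries $g_{lk}$ in this sum are nonnegative, so $c\ge0$.
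Also by~\eqref{duality}, $\sum_{l\in J}d_l\gamma_lc_l=-d_k$, so $\gamma_j<0$ for some $j\in J$.
Lemma~\ref{divisible} now says that $(1+\hy_{j;u})^{-\gamma_j}$ divides $1+\hy_u^{-c}$.
Since $c$ is primitive and the columns of $\tB_u$ are independent, $c=e_j$ and $\gamma_j=-1$.
Then \eqref{duality} gives $g_{ji}=0$ for all $i\ne k$.
Thus all of the leading forms are monomials in the mutation of $u$ at $j$.
\end{proof}

\section{Dominance regions in arbitrary type}
In this section, we prove the following two theorems.
Recall that $\tB$ has linearly independent columns and that $B$ has a green-to-red sequence.

\begin{theorem}\label{main}
Suppose $\lambda\in\rationals^m$.
Then $\P_\lambda=\set\lambda$ if and only if $\lambda$ is in the $\g$-vector fan.
\end{theorem}

\begin{theorem}\label{meets}
For every $\lambda\in\reals^m$ and all seeds $t_1,\ldots,t_r$, the set $\P_{\lambda,t_1}\cap\cdots\cap\P_{\lambda,t_r}$ meets the $\g$-vector fan.
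The region $\P_\lambda$ meets the closure of the $\g$-vector fan.
\end{theorem}

Both rest on the following statement about valuations, which we prove by induction on $n$.

\begin{theorem}\label{minimal}
If $\Sigma$ is a finite set of cluster variables, then every $\Sigma$-minimal valuation is in $V_+$.
\end{theorem}

\subsection{Minimal valuations}
Let $\Sigma$ be any finite set of nonzero elements of $\U$, and write $\M_\Sigma$ for the set of $\Sigma$-minimal valuations.
Put two valuations in the same \newword{cell} if, for each $f\in\Sigma$, they attain their maxima on the same terms of the expansion of $f$ at $t_0$.
There are finitely many cells.
In the chart $t_0$, each cell is a relatively open convex cone on which the functions $v\mapsto v(f)$ are linear.

By convexity, $v$ fails to be $\Sigma$-minimal exactly when there is a nonzero direction at $v$ that fixes the frozen coordinates and increases none of these functions.
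This condition depends only on the maximizing terms, so $\M_\Sigma$ is a union of cells.

The $\g$-vector fan is usually not closed.
The next lemma shows that its accumulating cones cause no difficulty inside $\M_\Sigma$.

\begin{lemma}\label{closed}
If a cell $\sigma\subseteq\M_\Sigma$ meets $V_+$, then $\ell_s\ge0$ on $\sigma$ for a single seed $s$.
Thus the closure of $\M_\Sigma\cap V_+$ is contained in $V_+$.
\end{lemma}
\begin{proof}
Take $p\in\sigma$ and $s$ with $\ell_s(p)\ge0$, and define $J$ as before.
We claim that $\ell_{j;s}$ vanishes on a neighborhood of $p$ in $\sigma$, for every $j\in J$.

Let $u$ be the $J$-seed that Lemma~\ref{project} attaches to $t_0$, and work in the chart $u$.
Near $p$, the cell $\sigma$ coincides with an affine subspace through $p$, and on this subspace each function $v\mapsto v(\lead_pf)$ with $f\in\Sigma$ is affine.
This function is a maximum of linear functions that all agree at $p$.
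Therefore these linear functions agree on the whole subspace.

Fix $j\in J$.
Starting from $p$, decrease the coordinate $v(x_{j;u})$ and keep the other coordinates fixed.
Since $p$ is $\Sigma$-minimal, some $v(f)$ with $f\in\Sigma$ increases.
Thus $\lead_pf$ involves a negative power of $x_{j;u}$.
By Lemma~\ref{divisible}, two of its exponents differ by a nonzero multiple of the exponent of $\hy_{j;u}$.
It follows that $v(\hy_{j;u})=0$ for $v\in\sigma$ near $p$.
A vector whose entries in $J$ all vanish is fixed by mutations in $J$, so the claim follows.

Now let $A$ be the set of $v\in\sigma$ with $\ell_{j;s}(v)=0$ for $j\in J$ and $\ell_{i;s}(v)>0$ for $i\notin J$.
The claim, applied at each point of $A$, shows that $A$ is open in $\sigma$.
Suppose $p'\in\sigma$ is a limit of points of $A$.
Then $\ell_s(p')\ge0$, and its set $J'$ of zero entries contains $J$.
By the claim at $p'$, the entries in $J'$ vanish at nearby points of $A$, so $J'=J$.
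Thus $A$ is closed in $\sigma$, and $A=\sigma$.
The last assertion holds because there are finitely many cells.
\end{proof}

\begin{lemma}\label{open}
Assume Theorem~\ref{minimal} for patterns with fewer than $n$ mutable indices, and suppose the elements of $\Sigma$ are admissible.
Then $V_+$ intersects $\M_\Sigma\setminus V_0$ in a subset that is both open and closed in $\M_\Sigma\setminus V_0$.
\end{lemma}
\begin{proof}
The subset is closed by Lemma~\ref{closed}.
Take $p\in V_+\setminus V_0$ and a cell $\sigma\subseteq\M_\Sigma$ whose closure contains $p$.
By Lemma~\ref{closed} again, it is enough to show that $\sigma$ meets $V_+$.

Choose $s$ and $J$ for $p$.
By Lemma~\ref{project}, we may take $s$ so that the charts $s$ and $t_0$ differ by a linear map near $p$.
Let $O$ be an open neighborhood of $p$, convex in the chart $s$, on which this holds and on which $v(f)=v(\lead_pf)$ for all $f\in\Sigma$.
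Pick $w\in\sigma\cap O$.

Let $\Sigma'$ be the set of cluster variables of the link that divide the monomials $\lead_pf$ for $f\in\Sigma$.
We claim that $w$ is $\Sigma'$-minimal in the link.
Otherwise, there is $w'\ne w$ with $w'\preceq_{\Sigma'}w$ in the link, and by convexity we may take $w'\in O$.
For $f\in\Sigma$, admissibility gives
\[w'(f)=w'(\lead_pf)\le w(\lead_pf)=w(f).\]
This contradicts $w\in\M_\Sigma$.

Theorem~\ref{minimal} for the link now gives a $J$-seed $u$ with $\ell_{j;u}(w)\ge0$ for all $j\in J$.
For $0<\varepsilon\le1$, let $w_\varepsilon=(1-\varepsilon)p+\varepsilon w$ in the chart $s$.
This point is in $\sigma$.
Since $p(\hy_j)=0$ for $j\in J$ in every $J$-seed, the same formula for $w_\varepsilon$ holds in the chart of every $J$-seed.
Thus $\ell_u(w_\varepsilon)=(1-\varepsilon)\ell_u(p)+\varepsilon\ell_u(w)$.
The entries in $J$ are nonnegative, and for small $\varepsilon$ the other entries are positive.
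So $w_\varepsilon\in V_+$.
\end{proof}

\subsection{Paths of minimal valuations}
We connect two valuations by interpolating the bounds that they impose and then minimizing.

\begin{lemma}\label{path}
Suppose $\Sigma\supseteq\Sigma_{t_0}$ and $v^0,v^1\in V$.
For $0\le r\le1$, let $K_r$ be the set of $w\in V$ such that
\[w(f)\le(1-r)v^0(f)+rv^1(f)\]
for all $f\in\Sigma$ and all frozen variables $f$, with equality for the frozen variables.
There is a continuous path $r\mapsto w^r$ with $w^r\in K_r\cap\M_\Sigma$.
\end{lemma}
\begin{proof}
Work in the chart $t_0$.
The set $\set{(r,w):w\in K_r}$ is convex, and it is compact by Lemma~\ref{two seeds}.
Each $K_r$ contains $(1-r)v^0+rv^1$.

The function $\Phi(w)=\sum_{f\in\Sigma}e^{w(f)}$ is convex.
Because $\Sigma$ contains the cluster at $t_0$, it is strictly convex on each $K_r$.
Let $w^r$ be its unique minimizer on $K_r$.
Any $w\ne w^r$ with $w\preceq_\Sigma w^r$ would be in $K_r$ and have $\Phi(w)<\Phi(w^r)$.
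Thus $w^r\in\M_\Sigma$.

The function $\varphi(r)=\Phi(w^r)$ is convex on $[0,1]$, so it is upper semicontinuous.
If $r_i\to r$ and $w^{r_i}\to w$, then $w\in K_r$ and $\Phi(w)=\lim\varphi(r_i)\le\varphi(r)$.
Hence $w=w^r$, and continuity follows by compactness.
\end{proof}

If $v^0$ and $v^1$ are $\Sigma$-minimal, then the path runs from $v^0$ to $v^1$.
Taking $v^0=v^1=v$ shows that every $v$ has a $\Sigma$-minimal valuation $w\preceq_\Sigma v$.

It remains to keep the path away from $V_0$.
We state the result for admissible elements, because we will use that generality in Section~\ref{rigid sec}.

\begin{proposition}\label{alternative}
Assume Theorem~\ref{minimal} for patterns with fewer than $n$ mutable indices.
Suppose $\Sigma$ is a finite set of admissible elements and $v$ is $\Sigma$-minimal but not in $V_+$.
Then $B$ is invertible, and the unique $v_0\in V_0$ that agrees with $v$ on the frozen variables has $v_0(x)\le v(x)$ for every cluster variable $x$.
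\end{proposition}
\begin{proof}
We may assume that $\Sigma\supseteq\Sigma_{t_0}$.
Consider a function
\[h(w)=\epsilon\,w(x)+\sum_{i>n}a_iw(x_i),\]
where $x$ is a cluster variable, $\epsilon\in\set{0,1}$, and $a_i\in\reals$, and suppose that $h$ vanishes on $V_0$.
We first show that
\begin{equation}\label{negative}
v^1\in\M_\Sigma\ \text{ and }\ h(v^1)<0\quad\text{imply}\quad v^1\in V_+.
\end{equation}

Choose a seed $t$ containing $x$.
In the chart $t$, the function $h$ is linear and nonzero, and it vanishes on the kernel of $\ell_t$.
So $h$ is a nonzero linear function of $\ell_t$.
It is therefore negative at some $v^0$ with $\ell_t(v^0)\ge0$ or $\ell_t(v^0)\le0$.
In either case $v^0\in V_+$, because $B_t$ has a green-to-red sequence.

By Lemma~\ref{two seeds}, we can add finitely many cluster variables to $\Sigma$, including $x$, to obtain a set $\Sigma'$ for which $v^0$ is minimal.
Lemma~\ref{path} gives a path $w^r$ in $\M_{\Sigma'}$ from $v^0$ to $v^1$ with
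\[h(w^r)\le(1-r)h(v^0)+rh(v^1)<0.\]
The path therefore avoids $V_0$.
By Lemmas~\ref{project} and~\ref{open}, it stays in $V_+$.
This proves~\eqref{negative}.

Suppose $B\kappa=0$ for some $\kappa\ne0$.
The function $h(w)=\sum_k\kappa_kw(\hy_{k;t_0})$ involves only frozen variables, vanishes on $V_0$, and is not identically zero.
Negating $\kappa$ if necessary, we have $h(v)\le0$.
Choose valuations $v_i\to v$ with $h(v_i)<0$, and choose $\Sigma$-minimal $w_i\preceq_\Sigma v_i$.
Then $h(w_i)=h(v_i)<0$, so $w_i\in V_+$ by~\eqref{negative}.
The sequence $w_i$ is bounded, and each of its limit points is $\preceq_\Sigma v$, so $w_i\to v$.
Lemma~\ref{closed} now gives $v\in V_+$, a contradiction.

Thus $B$ is invertible, and so is every $B_t$.
It follows that for each $w\in V$ there is a unique $w_0\in V_0$ with the same frozen values.
For a cluster variable $x$, the number $w_0(x)$ is a linear function of those values.
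Applying \eqref{negative} to $h(w)=w(x)-w_0(x)$ gives $v(x)\ge v_0(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
If $n=0$, then $V_+=V$.
Let $n>0$, and suppose $v$ is $\Sigma$-minimal and not in $V_+$.
Cluster variables are admissible, so by induction Proposition~\ref{alternative} applies and gives $v_0\preceq_\Sigma v$.
Then $v=v_0\in V_+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meets}]
Choose $v$ as in Proposition~\ref{dictionary}.
Let $\Sigma$ consist of $\Sigma_{t_0}$ and the clusters at $t_1,\ldots,t_r$.
There is a $\Sigma$-minimal $w\preceq_\Sigma v$, and $w\in V_+$ by Theorem~\ref{minimal}.
The corresponding point $\nu$ is in $\G$ and in each $\P_{\lambda,t_i}$.

Now let the finite set of seeds increase to exhaust all seeds.
The resulting points $\nu$ stay in a compact set by Lemma~\ref{two seeds}.
Any limit point lies in $\P_\lambda$ and in the closure of $\G$.
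\end{proof}

\subsection{The boundary of the $\g$-vector fan}
Theorem~\ref{meets} gives a second point of $\P_\lambda$ whenever $\lambda$ is outside the closure of $\G$.
For the remaining rational points, we prove the following.

\begin{proposition}\label{boundary}
Suppose $\lambda\in\integers^m$ is in the closure of $\G$ but not in $\G$.
Then $\IP_{N\lambda}\ne\set{N\lambda}$ for all sufficiently large integers $N$.
\end{proposition}

By the comments after Proposition~\ref{dictionary}, we may assume that $\tB$ has principal coefficients.
Write $\br{z,\alpha}=\sum_{i\le n}d_iz_i\alpha_i$, and call $\sum_i\alpha_i$ the \newword{degree} of $\hy^\alpha$.
We use the following properties of the cluster scattering diagram in $\reals^m$ and its theta functions, from \cite[Sections~1--4 and 6--8]{GHKK}.
See also \cite[Appendix~A]{Qin} and~\cite{ReSt}.
\begin{enumerate}[label=(\alph*)]
\item\label{walls}
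Each wall is a polyhedral cone in a hyperplane $\br{\,\cdot\,,\alpha}=0$ with $0\ne\alpha\in\integers^n_{\ge0}$.
Crossing the wall is a ring automorphism that multiplies $x^\gamma$ by a power series in $\hy^\alpha$ with constant term $1$, and fixes $x^\gamma$ if $\br{\gamma,\alpha}=0$.
Up to any given degree, only finitely many walls act nontrivially.
\item\label{thetas}
For $\gamma\in\integers^m$ and generic $z\in\reals^m$, there is a series
$\thet_{z,\gamma}=x^\gamma\bigl(1+\sum_{\alpha\ne0}c_\alpha\hy^\alpha\bigr)$, with $\alpha$ ranging over $\integers^n_{\ge0}$.
The series for different $z$ are related by crossing the walls along a generic path.
\item\label{charts}
If $z$ is in the interior of the $\g$-vector cone of $t$, then $\thet_{z,\gamma}$ is, up to a linear change of exponents, the expansion at $t$ of an element $\thet_\gamma\in\U$.
This expansion is $x_t^{\gamma_t}$ times a polynomial in $\hy_t$ with constant term $1$.
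The $\thet_\gamma$ form a basis of $\U$.
(This uses the green-to-red sequence.)
\item\label{constants}
The coefficient of $\thet_\gamma$ in $\thet_\lambda^N$ is the coefficient of $x^\gamma$ in $\thet_{z,\lambda}^N$, for generic $z$ close enough to the ray through $\gamma$.
\end{enumerate}
The dichotomy in the following proof is analogous to Asai's description of the rational points of chambers for a finite-dimensional algebra~\cite{Asai}.

\begin{proof}[Proof of Proposition~\ref{boundary}]
Say that $\alpha\ne0$ \newword{persists} if $x^\lambda\hy^\alpha$ occurs in $\thet_{z,\lambda}$ for generic points $z$ arbitrarily close to $\lambda$.

Suppose that no $\alpha$ persists.
Let $\thet_+$ and $\thet_-$ be the series $\thet_{z,\lambda}$ in the chambers where $z_1,\ldots,z_n$ are all positive and all negative, respectively.
Both chambers are $\g$-vector cones, so both series are Laurent polynomials.
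Hence there is a ball around $\lambda$ in which no term of $\thet_+$ or $\thet_-$, other than $x^\lambda$, occurs in $\thet_{z,\lambda}$.
Take $z$ in this ball, with coordinates linearly independent over $\rationals$.

A segment from the positive chamber to $z$ crosses only walls with $\br{z,\alpha}<0$.
By~\ref{walls}, the term $x^\lambda\hy^\beta$ of $\thet_+$ that maximizes $\br{z,\beta}$ survives in $\thet_{z,\lambda}$ and is still the maximizing term there.
By the choice of the ball, this term has $\beta=0$.
Thus all terms of $\thet_{z,\lambda}$ have $\br{z,\beta}\le0$.
Starting from the negative chamber, we see in the same way that they all have $\br{z,\beta}\ge0$.
Therefore $\thet_{z,\lambda}=x^\lambda$.

Since $\lambda$ is in the closure of $\G$, we can take $z$ in the interior of the $\g$-vector cone of some seed $t$.
Then $\thet_\lambda=x_t^{\lambda_t}$ by~\ref{charts}.
By Lemma~\ref{divisible}, the first $n$ entries of $\lambda_t$ are nonnegative, contradicting $\lambda\notin\G$.

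We may thus choose a persistent $\alpha$ of least degree, and we compute modulo terms of higher degree.
Choose a ball $O$ around $\lambda$ with two properties: every wall that meets $O$ and acts nontrivially contains $\lambda$, and for $z\in O$ no term of $\thet_{z,\lambda}$ has positive degree smaller than that of $\alpha$.
Crossing a wall inside $O$ fixes $x^\lambda$ and changes the other terms only in higher degree.
So the coefficient $c$ of $x^\lambda\hy^\alpha$ in $\thet_{z,\lambda}$ is the same for all generic $z\in O$, and $c\ne0$.
The coefficient of $x^{N\lambda}\hy^\alpha$ in $\thet_{z,\lambda}^N$ is then $Nc$.
For large $N$, the ray through $\gamma=N\lambda+\tB\alpha$ meets $O$.
By~\ref{constants}, $\thet_\gamma$ occurs in $\thet_\lambda^N$.

In every seed $t$, the element $\thet_\lambda^N$ is $x_t^{N\lambda_t}$ times a polynomial in $\hy_t$.
Among the $\nu$ for which $\thet_\nu$ occurs in $\thet_\lambda^N$, consider one that is maximal in the dominance order at $t$.
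By~\ref{charts}, the monomial $x_t^{\nu_t}$ cannot cancel, so $\nu_t\in N\lambda_t+\tB_t\integers^n_{\ge0}$.
The same then holds for all $\nu$ that occur.
Hence $\gamma\in\IP_{N\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\lambda\in\G$, then $\P_\lambda=\set\lambda$ by Lemma~\ref{two seeds}.
Suppose $\lambda\notin\G$.
Since $\P_{N\lambda}=N\P_\lambda$, we may assume that $\lambda\in\integers^m$.
If $\lambda$ is outside the closure of $\G$, apply Theorem~\ref{meets}.
Otherwise, apply Proposition~\ref{boundary}.
\end{proof}

\begin{remark}
Theorem~\ref{meets} and the ``only if'' part of Theorem~\ref{main} hold without linear independence of the columns.
Add frozen rows to make the columns independent.
Deleting those rows maps the new dominance region into the old one.
It remains to see that a second point $\lambda+\tB\alpha$ of the new region has $B\alpha\ne0$.
If $B\alpha=0$, then \eqref{alpha} is linear along the ray through $\alpha$, so the region contains a ray.
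This contradicts compactness.
\end{remark}

\section{Dominance regions of rigid objects}\label{rigid sec}
Now let $B$ be skew-symmetric, with all $d_i=1$, and let $(Q,W)$ be a nondegenerate quiver with potential for $B$~\cite{DWZ1}.
Since $B$ has a green-to-red sequence, the Jacobian algebra $A$ is finite-dimensional; see~\cite[Section~1.2]{Qin}.

By a \newword{rigid object} we mean a presilting complex $P_1\to P_0$ of projective $A$-modules.
Equivalently, it is a $\tau$-rigid pair, or a rigid object of the cluster category~\cite{AIR}.
It is determined by its $\g$-vector $g=[P_1]-[P_0]$, which we extend to $\integers^m$ by arbitrary frozen entries.
It is \newword{reachable} if $g\in\G$.
The \newword{reachability conjecture} says that every rigid object is reachable.
\newword{Qin's conjecture}~\cite{Qin} says that $\IP_g=\set g$ for the $\g$-vector of every rigid object.

Theorem~\ref{main} already shows that a rigid object is reachable if and only if $\P_g=\set g$.
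To reach the integral statement, we prove more.

\begin{theorem}\label{rigid}
Suppose $(Q,W)$ has a rigid object that is not reachable.
Among the quivers with potential obtained from $(Q,W)$ by mutating and deleting vertices, choose one that has such an object and has as few vertices as possible.
Then its exchange matrix is invertible, and it has a nonzero rigid object whose $\g$-vector $g$ has a point with all mutable entries zero in $\IP_g$.
\end{theorem}

We recall what we need about cluster characters \cite{DWZ2,DF,Plamondon}.
With the appropriate orientation of $Q$, the \newword{character} of a rigid object with cokernel $M$ is
\[X=x^g\sum_e\chi(\Quot_eM)\,\hy^e=x^\gamma\sum_e\chi(\Gr_eM)\,\hy^{-e}.\]
Here $\Quot_eM$ and $\Gr_eM$ are the varieties of quotients and of submodules with dimension vector $e$.
The mutable part of $\gamma$ is $[I_1]-[I_0]$ for a presilting complex $I_0\to I_1$ of injectives with kernel $M$, and every presilting two-term complex of injectives arises in this way.
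The character lies in $\U$.
Its expansion in any other seed is the character of a rigid object for the mutated quiver with potential.
The character of a reachable object is a cluster monomial, up to a frozen factor.

Deleting the vertices outside a set $J$ gives a nondegenerate quiver with potential~\cite{Labardini}.
Its Jacobian algebra is the quotient $A_J$ of $A$ by the idempotents outside $J$ \cite[Section~8]{DWZ1}.

\begin{proof}[Proof of Theorem~\ref{rigid}]
Rename the chosen quiver with potential $(Q,W)$.

We first show that the character $X$ of any rigid object is admissible.
Take $p\in V_+\setminus V_0$ with $s$ and $J$ as usual, and write $X$ in the second form above at the seed $s$.
We have $p(\hy^{-e})\le0$, with equality exactly when $e$ is supported on $J$.
Thus
\[\lead_pX=x^\gamma\sum_e\chi(\Gr_eM_J)\,\hy^{-e},\]
where $M_J$ is the largest submodule of $M$ supported on $J$.
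Apply $\Hom_A(A_J,\,\cdot\,)$ to $I_0\to I_1$.
The result is a complex of injective $A_J$-modules with kernel $M_J$ and class $(\gamma_j)_{j\in J}$.
It is presilting, because every map between its terms extends to the corresponding injective $A$-modules.
So $\lead_pX$ is the character of a rigid object for the link, times a monomial in the frozen variables of the link.
Since $|J|<n$, that object is reachable by our choice of $(Q,W)$.
Hence $X$ is admissible.

Complete a non-reachable rigid object to a two-term silting complex~\cite{AIR}.
Let $Y_1,\ldots,Y_n$ be its distinct indecomposable summands, with cokernels $M_i$, characters $X_i$, and $\g$-vectors $g_i$.
The mutable parts of the $g_i$ form a basis of $\integers^n$.
The direct sum of the $Y_i$ is not reachable, so $\lambda=g_1+\cdots+g_n$ is not in $\G$.

Apply the Nakayama functor to $Y_i$.
This gives a presilting complex of injectives, with kernel $M'_i$, whose character $X'_i$ we may normalize so that $\gamma=-g_i$.
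We have $\Hom(M_i,M'_j)=0$ for all $i$ and $j$, and every $A$-module $L$ satisfies
\[g_i\cdot\dimv L=\dim\Hom(L,M'_i)-\dim\Hom(M_i,L).\]
Therefore $\lambda\cdot\dimv L\le0$ for every quotient $L$ of any $M_i$, and $\lambda\cdot\dimv L\ge0$ for every submodule $L$ of any $M'_i$.

Choose $v\in V$ with $\ell_{t_0}(v)=(\lambda_1,\ldots,\lambda_n)$.
These inequalities say that
\[v(X_i)=v(x^{g_i})\quad\text{and}\quad v(X'_i)=-v(x^{g_i}).\]
Every $w\in V$ has $w(X_i)\ge w(x^{g_i})$ and $w(X'_i)\ge-w(x^{g_i})$.
Let $\Sigma=\set{X_i,X'_i:i\le n}$.
If $w\preceq_\Sigma v$, then $w(x^{g_i})=v(x^{g_i})$ for all $i$, so $w=v$.
Thus $v$ is $\Sigma$-minimal, and $v\notin V_+$.

By Proposition~\ref{alternative}, $B$ is invertible, and $v_0(x)\le v(x)$ for every cluster variable $x$.
By Proposition~\ref{dictionary}, $\P_\lambda$ contains the point $\lambda+\tB\alpha$ whose first $n$ entries vanish.
The vector $\alpha=-B^{-1}(\lambda_1,\ldots,\lambda_n)^T$ is rational.
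Choose a positive integer $N$ with $N\alpha\in\integers^n$.
Then $g=N\lambda$ is the $\g$-vector of a rigid object, and $g+\tB N\alpha\in\IP_g$.
\end{proof}

\begin{corollary}\label{equiv}
Consider a class of nondegenerate quivers with potential that have green-to-red sequences, closed under mutation and deletion of vertices.
Qin's conjecture holds throughout the class if and only if the reachability conjecture does.
\end{corollary}
\begin{proof}
Reachability implies Qin's conjecture because $\P_g=\set g$ for $g\in\G$.
If reachability fails, then Theorem~\ref{rigid} gives a counterexample to Qin's conjecture in the class.
\end{proof}

\begin{corollary}
Suppose $B$ is skew-symmetric, has a green-to-red sequence, and has rank at most $2$.
Then both conjectures hold for every nondegenerate potential.
\end{corollary}
\begin{proof}
Rank is preserved by mutation \cite[Lemma~3.2]{ca3} and does not increase when vertices are deleted.
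So the invertible matrix given by Theorem~\ref{rigid} would have size at most $2$.
Its quiver would be acyclic, and in that case all rigid objects are reachable~\cite{BMRRT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama, and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem{Asai} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).

\bibitem{ca3} A. Berenstein, S. Fomin, and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{BMRRT} A. Buan, R. Marsh, M. Reineke, I. Reiten, and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem{Cao} P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{CaoLi} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020).

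\bibitem{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015).

\bibitem{DWZ1} H. Derksen, J. Weyman, and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

\bibitem{DWZ2} H. Derksen, J. Weyman, and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010).

\bibitem{FeiLiu} J. Fei and T. Liu, \emph{Common crystal lattices and upper global bases for quantum cluster algebras}, arXiv:2611.38705.

\bibitem{ca4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Hatcher} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).

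\bibitem{Labardini} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. 98 (2009).

\bibitem{Muller} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem{Naccache} P. Naccache, \emph{Connectedness of the set of nondominated outcomes in multicriteria optimization}, J. Optim. Theory Appl. 25 (1978).

\bibitem{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).

\bibitem{Plamondon} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem{Qin} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024), arXiv:1902.09507.

\bibitem{QinFreeze} F. Qin, \emph{Applications of the freezing operators on cluster algebras}, preprint, 2024.

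\bibitem{RRS} N. Reading, D. Rupel, and S. Stella, \emph{Dominance regions for affine cluster algebras}, arXiv:2512.02218.

\bibitem{ReSt} N. Reading and S. Stella, \emph{Mutation of theta functions}, arXiv:2603.19391.

\bibitem{RuSt} D. Rupel and S. Stella, \emph{Dominance regions for rank two cluster algebras}, Ann. Comb. 27 (2023).

\bibitem{Sakamoto} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem{Yurikusa} T. Yurikusa, \emph{Density of $g$-vector cones from triangulated surfaces}, Int. Math. Res. Not. (2020).

\end{thebibliography}

\end{document}
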